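\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\hS}{\widehat S}
\newcommand{\hK}{\widehat K}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\hx}{\widehat\xi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Res}{{\rm Res}}

\begin{document}
\title{A difference primitive derivation and the derivations of deformed Weyl arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
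\maketitle

\begin{abstract}
\noindent
H. Terao identified two bases for the contact-order filtration of a Coxeter arrangement. They are the principal parts of bases for the extended Shi and Catalan arrangements, and he suggested that a similar formula should exist for the whole bases. We deform the primitive derivation of every Weyl group to a difference operator and prove his identity for the whole bases. As applications, we prove the shift and duality statements of the Abe--Faenzi--Vall\`es conjecture for every root system when the shift parameter is large, and the entire conjecture in type $A$.
\end{abstract}

\section{The setup and the main results}

Let $\Phi\subset V^*$ be a reduced irreducible crystallographic root system, where $(V,I)$ is a Euclidean space of dimension $\ell$. Denote by $W$ its Weyl group, by $h$ its Coxeter number, and by $\alpha^\vee\in V$ the coroot of $\alpha$. Fix positive roots $\Phi^+$ with simple roots $\alpha_1,\dots,\alpha_\ell$, and let $-\alpha_0$ be the highest root. Choose orthonormal coordinates $X_1,\dots,X_\ell$ and put $S=\R[X_1,\dots,X_\ell]$ and $\partial_i=\partial/\partial X_i$. We identify a vector of $V$ with the corresponding constant derivation. The degree of a homogeneous derivation is that of its coefficients. Write $\nabla_\delta\theta=\sum_i\delta(\theta(X_i))\partial_i$ and $E=\sum_iX_i\partial_i$.

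Let $\bfP=(P_1,\dots,P_\ell)$ be basic invariants with $\deg P_\ell=h$. Their gradients $\xi_1,\dots,\xi_\ell$ are the columns of the Jacobian matrix $J(\bfP)$. The {\bf primitive derivation} is $D=\partial/\partial P_\ell$. The modules
\[
\sD^{(m)}=\{\theta\in\Der_S\mid\theta(\alpha)\in\alpha^mS\text{ for all }\alpha\in\Phi^+\}
\]
form the {\bf contact-order filtration}. Terao \cite{T1} constructed bases for them from the positive powers of $\nabla_D$. Yoshinaga \cite{Y1} constructed bases from the negative powers, which exist by the work of K. Saito \cite{Sa}. With $J(\theta)=[(\nabla_{\partial_i}\theta)(X_j)]_{ij}$, the two constructions are related as follows.

\begin{theorem}\label{terao}
{\rm (\cite[Theorem 1.2]{T2})} For $k\ge0$ one has the equalities
\begin{align*}
(\partial_1,\dots,\partial_\ell)J(\nabla_D^kE)^{-1}
&=(-1)^k(\nabla_{\partial_1}\nabla_D^{-k}E,\dots,\nabla_{\partial_\ell}\nabla_D^{-k}E),\\
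(\partial_1,\dots,\partial_\ell)J(\nabla_D^kE)^{-1}J(\bfP)
&=(-1)^k(\nabla_{\xi_1}\nabla_D^{-k}E,\dots,\nabla_{\xi_\ell}\nabla_D^{-k}E)
\end{align*}
of bases for $\sD^{(2k)}$ and $\sD^{(2k+1)}$ respectively.
\end{theorem}

Now adjoin a variable $z$ of degree one. Let $\hK$ be the field of fractions of $\hS=S[z]$, and let $\Der=\hK\otimes V$. For a linear form $a$ and integers $p\le q$ put
\[
[a]_{p,q}=\prod_{p<j\le q}(a-jz),\qquad [a]_{q,p}=[a]_{p,q}^{-1}.
\]
Thus $[a]_{p,q}[a]_{q,r}=[a]_{p,r}$ for all $p,q,r$. Let $H_{\alpha,j}$ be the hyperplane $\alpha=jz$, where $\alpha\in\Phi^+$ and $j\in\Z$. Given functions $p,q:\Phi^+\to\Z$, define $\sD(p,q)$ to be the $\hS$-module of all $\theta\in\Der$ which have poles only on these hyperplanes and satisfy, for each $\alpha\in\Phi^+$, the {\bf condition at $\alpha$}:
\begin{center}
$\theta(\alpha)/[\alpha]_{p(\alpha),q(\alpha)}$ and $\theta(\beta)$ $(\beta\in V^*,\ \beta\perp\alpha)$ have no pole along any $H_{\alpha,j}$.
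\end{center}
For $p\le q$ this is the module of logarithmic derivations, killing $z$, of the cone over the arrangement $\{\alpha=j\mid p(\alpha)<j\le q(\alpha)\}$. Its dual is $\sD(q,p)$.

A {\bf multiplicity} is a $W$-invariant function $k:\Phi\to\Z$. Put
\[
\sS_k=\sD(-k,k),\qquad \sC_k=\sD(-k-1,k),\qquad c(k)=\frac1\ell\sum_{\alpha\in\Phi}k(\alpha).
\]
Then $\sC_k$ is $W$-stable and $\sC_k\subset\sS_k$. If $k$ is constant, $c(k)=kh$. For $k\ge0$ these are the modules of the {\bf extended Shi} and {\bf extended Catalan} arrangements. They are free, by Yoshinaga \cite{Y2} for constant $k$ and by Abe and Terao \cite{AT1} in general. Theorem \ref{terao} describes their bases at $z=0$, and it is suggested in \cite{T2} that a formula of the same kind might describe the whole bases.

Explicit bases have since been found in type $A$ \cite{SY}, in type $B$ \cite{Ka,Wa}, and for the Catalan arrangements of type $D$ \cite{GWW}. A uniform approach through quasi-invariants is given in \cite{AEFY}. The closest work to ours is that of Suyama \cite{Su}, who obtains operator formulas in all types for constant $k$. Using the known freeness of $\sC_k$, he lifts the basis of $\sD^{(2k+1)}$ by a spectral projection at the fixed level $k$. He then passes to $\sS_k$ by corrected reflections. We shall deform $\nabla_D$ itself, to an operator which connects different levels, and extend Theorem \ref{terao} as an identity.

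For an affine root $a=\alpha+jz$, let $s_a$ be the automorphism of $\hK$ which fixes $z$ and sends $\beta\in V^*$ to $\beta-\beta(\alpha^\vee)a$. For $v\in V$, let $\tau_v$ fix $z$ and send $\beta$ to $\beta+\beta(v)z$. These automorphisms act on $\Der$ by conjugation, and $s_{\alpha+z}s_\alpha=\tau_{\alpha^\vee}$. Put $a_0=\alpha_0+z$ and $a_i=\alpha_i$ for $i\geq1$. The reflections $s_i=s_{a_i}$ $(0\le i\le\ell)$ generate the affine Weyl group $\widehat W$. Given a multiplicity $k$, define operators on $\Der$ by
\begin{gather*}
\sigma_i=s_i+\frac{k(\alpha_i)z}{a_i}(1-s_i),\qquad
R_a\theta=\theta+\frac{k(\alpha)z}{a-k(\alpha)z}\,\theta(\alpha)\,\alpha^\vee,\\
\Delta^k_\alpha=\Bigl(1-\frac{k(\alpha)z}{\alpha+z}\Bigr)\frac{\tau_{\alpha^\vee}-1}{z}.
\end{gather*}
For a word $w=s_{i_1}\cdots s_{i_n}$ put $\sigma_w=\sigma_{i_1}\cdots\sigma_{i_n}$ and $R_w=R_{b_1}\cdots R_{b_n}$, where $b_r=s_{i_1}\cdots s_{i_{r-1}}a_{i_r}$. The $\sigma_i$ are the Demazure--Lusztig operators of the graded Hecke algebra \cite{Lu}. The use of corrected reflections and of $\Delta^k_{\alpha_0}$ to pass from $\sC_k$ to $\sS_k$ appears in \cite{Su}.

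Let $\Phi_L$ be the set of long roots and $\nu=\ell/(2|\Phi_L|)$, so that $\nu\sum_{\alpha\in\Phi_L}\alpha(v)\alpha^\vee=v$. For each $\alpha\in\Phi_L$ fix a word $w_\alpha$ in $s_1,\dots,s_\ell$ with $w_\alpha\alpha_0=\alpha$. We deform $\nabla_v$ $(v\in V)$ and $J(\theta)$ to
\[
\hn^k_v=\nu\sum_{\alpha\in\Phi_L}\alpha(v)\,\sigma_{w_\alpha}\Delta^k_{\alpha_0},\qquad
J_k(\theta)=\bigl[(\hn^k_{\partial_i}\theta)(X_j)\bigr]_{ij}.
\]
For a $W$-invariant rational derivation $\delta$ on $V$ and a multiplicity $\ep$ with values in $\{0,1\}$, we deform $\nabla_\delta$ to the operator of Macdonald type
\[
\hn^{k,\ep}_\delta=\nu\sum_{\alpha\in\Phi_L}\delta(\alpha)\,m^{k,\ep}_\alpha\,\Delta^k_\alpha,\qquad
m^{k,\ep}_\alpha=\prod_{\substack{\beta\in\Phi,\ \ep(\beta)=0\\ \beta(\alpha^\vee)>0}}\Bigl(1-\frac{k(\beta)z}{\beta}\Bigr).
\]
Let $J_k(\bfP)$ be the matrix whose $j$-th column is $\nu\sum_{\alpha\in\Phi_L}\xi_j(\alpha)m^{k,0}_\alpha R_{w_\alpha}\alpha^\vee$. It reduces to $J(\bfP)$ at $z=0$.

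By a {\bf step} we mean the constant multiplicity $1$ or, in types $B$, $C$ and $F_4$, the characteristic function of the long roots or of the short roots. The support $\Phi_\ep$ of a step $\ep$ is a root system of rank $\ell$ whose components have Coxeter number $c(\ep)$. Let $D_\ep$ be a $W$-invariant sum of primitive derivations of these components, with $D_1=D$ (compare \cite{ATW}). If $\Phi_\ep$ has type $A_1^\ell$, this is $\sum_iX_i^{-1}\partial_i$ in suitable coordinates. In the other nonconstant cases $\Phi_\ep$ has type $D_\ell$ with $\ell\ge3$. Its primitive derivation is then $W$-invariant, because it is fixed by the sign change of one standard coordinate.

The {\bf difference primitive derivation} is $\bD_{k,\ep}=\hn^{k,\ep}_{D_\ep}$. For constant $k$ and $\ep=1$ it is simply
\[
\bD_{k,1}=\nu\sum_{\alpha\in\Phi_L}D(\alpha)\,\frac{\alpha-(k-1)z}{\alpha+z}\,\frac{\tau_{\alpha^\vee}-1}{z}.
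\]

\begin{theorem}\label{main}
Let $\ep_1,\dots,\ep_n$ be steps, where $n\ge0$. Put $k_r=\ep_1+\dots+\ep_r$ and $k=k_n$.

(1) Each map $\bD_{k_r,\ep_r}:\sC_{k_r}^W\to\sC_{k_{r-1}}^W$ is bijective. Hence we may define
\[
\zeta_k=\bD_{k_n,\ep_n}^{-1}\cdots\bD_{k_1,\ep_1}^{-1}E,\qquad
\zeta_{-k}=\bD_{-k_{n-1},\ep_n}\cdots\bD_{-k_0,\ep_1}E.
\]

(2) The matrix $J_{-k}(\zeta_{-k})$ is invertible, and
\begin{align*}
(\hx^{(2k)}_1,\dots,\hx^{(2k)}_\ell)&:=(\partial_1,\dots,\partial_\ell)J_{-k}(\zeta_{-k})^{-1},\\
(\hx^{(2k+1)}_1,\dots,\hx^{(2k+1)}_\ell)&:=(\partial_1,\dots,\partial_\ell)J_{-k}(\zeta_{-k})^{-1}J_k(\bfP)
\end{align*}
are $\hS$-bases for $\sS_k$ and $\sC_k$ respectively.

(3) These bases satisfy
\[
\hx^{(2k)}_j=(-1)^n\,\hn^k_{\partial_j}\zeta_k,\qquad
\hx^{(2k+1)}_j=(-1)^n\,\hn^{k,0}_{\xi_j}\zeta_k\qquad(1\le j\le\ell).
\]

(4) The $\hK$-linear map $\Theta_k:\Der\to\Der$ with $\Theta_k\partial_j=\hx^{(2k)}_j$ satisfies
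\[
w\,\Theta_k\,w^{-1}=\Theta_kR_w\qquad(w\in\widehat W).
\]
\end{theorem}

Taking all steps equal to $1$ and putting $z=0$, one recovers Theorem \ref{terao} for Weyl groups. Part (1) deforms the bijections which define Saito's Hodge filtration. The proof does not use the freeness of $\sS_k$ or $\sC_k$, so it reproves that freeness. The equations in (4) are a rational form of Cherednik's quantum Knizhnik--Zamolodchikov equations \cite{Ch}. For $w\in W$ and constant $k$ they amount to the reflection formulas of Abe and Terao \cite{AT2}.

The theorem covers every multiplicity $k\ge0$ except the nonconstant ones in type $G_2$. Some restriction there is unavoidable. If the two values of $k$ have odd sum, then $c(k)+1$ is even. Since $-1\in W$, no nonzero invariant derivation on $V$ has this degree, so $\zeta_k$ could have no principal part.

Theorem \ref{main} also gives information on deformations which are not free. For $m\ge1$ and $j\ge0$ let $T_j=\sD(-j-1,j+m)$, the module of the arrangement $\{\alpha=i\mid -j\le i\le j+m\}$. We write $M(d)_i=M_{d+i}$. Refining questions of Yoshinaga (see \cite{Y3}), Abe, Faenzi and Vall\`es \cite[Conjecture 1]{AFV} conjectured that
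\begin{itemize}
\item[(i)] $T_j$ and $T_{j+1}(h)$ have the same graded Betti numbers;
\item[(ii)] $T_j$ and $T_j^*(-(2j+m+1)h)$ have the same graded Betti numbers;
\item[(iii)] $T_j$ has projective dimension $\min(\ell,m)-1$;
\item[(iv)] $T_j$ has a linear resolution if $\Phi$ has type $A$.
\end{itemize}
They proved this for $A_2$. Abe and Faenzi \cite{AF} found the resolutions for $B_2$, and for $A_3$ with $m=2$. They also proved (iii) for $m=2$ in the simply laced types.

\begin{theorem}\label{shift}
Let $p,q:\Phi^+\to\Z$ be arbitrary, and put $M_k=\sD(p-k,q+k)$ for $k\in\Z$.

(1) The graded Betti numbers of $M_k(kh)$ are the same for all but finitely many $k\in\Z$. In particular, for every $\Phi$ and every $m$, statements {\rm (i)} and {\rm (ii)} hold for all sufficiently large $j$.

(2) If $p$ and $q$ take values in $\{-1,0\}$, then for every $k\ne0$ the module $M_k(kh)$ is isomorphic to the one obtained from $M_1(h)$ by the substitution $z\mapsto kz$.
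\end{theorem}

Part (2) deforms the shift isomorphism of \cite{Y1,AY}. It applies to all arrangements between the Shi and Catalan arrangements; the free ones among them were characterized in \cite{ATr}.

In type $A$ we can remove the restriction on $j$, and the generators are given by higher derivatives of $\zeta_k$. Let $\omega_1,\dots,\omega_\ell$ be the fundamental coweights.

\begin{theorem}\label{typeA}
Let $\Phi$ have type $A_\ell$. Let $m\ge1$, and let $k\ge m$ or $k<0$. Then $\sD(m-k-1,k)$ is minimally generated by the derivations
\begin{equation}\label{gens}
\prod_{i=1}^\ell\Bigl(\frac{1-\tau_{-\omega_i}}{z}\Bigr)^{m_i}\zeta_k\qquad(m_i\ge0,\ m_1+\dots+m_\ell=m)
\end{equation}
of degree $d=kh+1-m$. The terms of its minimal free resolution are
\[
\hS(-d-i)^{\beta_i},\qquad \beta_i=\binom{m-1}{i}\binom{m+\ell-1-i}{m},\qquad 0\le i<\min(\ell,m).
\]
Consequently {\rm (i)--(iv)} hold in type $A_\ell$ for all $\ell,m\ge1$ and $j\ge0$.
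\end{theorem}

Outside type $A$ we have no bound for the exceptional set in Theorem \ref{shift} (1). So in those types we do not settle (i) and (ii) for small $j$, and we do not address (iii).

\section{Proofs}

A bar denotes the specialization $z=0$. Put $Q=\prod_{\alpha\in\Phi^+}\alpha$ and $Q_\ep=\prod_{\alpha\in\Phi^+}\alpha^{\ep(\alpha)}$. When a root $\alpha$ is fixed, we abbreviate $k(\alpha),p(\alpha),\dots$ to $k,p,\dots$. The module $\sD(p,q)$ grows when $p$ increases or $q$ decreases. If $v\in V$ takes integer values on the roots, then
\begin{equation}\label{transl}
\tau_v\sD(p,q)=\sD(p-v,q-v),
\end{equation}
where $v$ is regarded as a function on $\Phi^+$.

\begin{lemma}\label{basic}
(1) The graded module $\sD(p,q)$ is finitely generated and reflexive, and $I$ identifies its dual with $\sD(q,p)$.

(2) If $\ell$ homogeneous elements of $\sD(p,q)$ are independent over $\hK$ and their degrees add up to $\sum_{\alpha\in\Phi^+}(q(\alpha)-p(\alpha))$, then they form a basis.

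(3) Let $\theta\in\sD(p,q)$. Then $\bar\theta$ has poles only on $Q=0$, and the functions $\bar\theta(\alpha)/\alpha^{q-p}$ and $\bar\theta(\beta)$ $(\beta\perp\alpha)$ are regular along $\alpha=0$. If $\bar\theta=0$, then $\theta/z\in\sD(p,q)$.

(4) If $\theta\in\Der$ is $W$-invariant and $Q\theta\in\sC_k$, then $\theta\in\sC_k$.
\end{lemma}

\begin{proof}
By definition, $\sD(p,q)$ is an intersection of lattices over the local rings of $\hS$ at the primes of height one. At $H_{\alpha,j}$ the lattice is spanned by $[\alpha]_{p,q}\alpha^\vee$ and $\ker\alpha$. At the other primes it is spanned by $V$. All but finitely many of these lattices are spanned by $V$, and exchanging $p$ and $q$ replaces each by its dual. This gives (1).

It also shows that the determinant of any $\ell$ elements lies in $\hS\prod_\alpha[\alpha]_{p,q}$. Under the hypothesis of (2) the determinant generates this module, so Cramer's rule proves (2), as in Saito's criterion.

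The denominators of $\theta(\alpha)/[\alpha]_{p,q}$ and $\theta(\beta)$ are products of forms $\gamma-jz$ with $\gamma\in\Phi^+\setminus\{\alpha\}$. This gives (3).

In (4) only the hyperplanes $H_{\alpha,0}$ are in question. The functions $\theta(\alpha)/[\alpha]_{-k-1,k}$ and $\theta(\beta)$ have at most simple poles there and are $s_\alpha$-invariant. Hence they have no pole.
\end{proof}

\begin{lemma}\label{sigma}
For every multiplicity $k$ and $0\le i\le\ell$ one has $\sigma_i\sS_k\subset\sS_k$.
\end{lemma}

\begin{proof}
Note that $[z-a]_{-k,k}=[a]_{-k,k}$. Let $\gamma\in\Phi^+$ with $\gamma\ne\pm\alpha_i$. If $i\ge1$, then $s_i\gamma\in\Phi^+$. If $i=0$, then $s_0\gamma$ is either $\gamma$ or $z-\gamma'$ with $\gamma'=-s_{\alpha_0}\gamma\in\Phi^+$. So $s_i$ permutes the conditions at these roots, and $\sigma_i\theta$ satisfies them for every $\theta\in\sS_k$.

For the remaining condition, write $a=a_i$ and $\pi=[a]_{-k,k}$. The condition says that $f=\theta(a)/\pi$ and $g=\theta(\beta)$ $(\beta\perp\alpha_i)$ are regular along all hyperplanes $a=jz$. Using $(a-kz)s_i(\pi)=(a+kz)\pi$, we find
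\[
\frac{(\sigma_i\theta)(a)}{\pi}=-s_if+kz\,\frac{f-s_if}{a},\qquad
(\sigma_i\theta)(\beta)=s_ig+kz\,\frac{g-s_ig}{a}.
\]
Both are again regular along those hyperplanes.
\end{proof}

\begin{lemma}\label{maps}
Let $k$ be any multiplicity and $\theta\in\sC_k^W$. Let $\ep$ be $0$ or a step, and let $\delta$ be $W$-invariant with $Q_\ep\delta\in\Der_S$. Then
\[
\Delta^k_{\alpha_0}\theta\in\sS_k,\qquad \hn^k_v\theta\in\sS_k,\qquad \hn^{k,\ep}_\delta\theta\in\sC_{k-\ep}^W.
\]
At $z=0$ these become $\nabla_{\alpha_0^\vee}\bar\theta$, $\nabla_v\bar\theta$ and $\nabla_\delta\bar\theta$.
\end{lemma}

\begin{proof}
The last assertion holds because $\Delta^k_\alpha$ and $\sigma_i$ specialize to $\nabla_{\alpha^\vee}$ and $s_{\alpha_i}$. Since $\theta$ is invariant, $s_0\theta=\tau_{\alpha_0^\vee}\theta$. Thus
\[
\psi:=\Delta^k_{\alpha_0}\theta=(\sigma_0\theta-\theta)/z.
\]
Lemmas \ref{sigma} and \ref{basic} (3) now give the first two inclusions.

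We claim that $\phi=Q\,\delta(\alpha_0)\,m^{k,\ep}_{\alpha_0}\psi$ lies in $\sC_{k-\ep}$. The coefficient of $\psi$ is a polynomial. Let $\gamma\in\Phi^+$. If $\ep(\gamma)=1$, the condition at $\gamma$ for $\sS_k$ implies that for $\sC_{k-\ep}$. If $\ep(\gamma)=0$ and $\gamma\perp\alpha_0$, the condition at $\gamma$ is preserved by $\tau_{\alpha_0^\vee}$, so $\psi$ satisfies it. Otherwise $\ep(\gamma)=0$ and $\gamma(\alpha_0^\vee)<0$. Then the coefficient of $\psi$ is divisible by $\gamma+kz$, and $(\gamma+kz)[\gamma]_{-k,k}=[\gamma]_{-k-1,k}$. This proves the claim.

The derivation $\hn^{k,\ep}_\delta\theta$ is invariant, and $Q\,\hn^{k,\ep}_\delta\theta=\nu\sum_\alpha\det(w_\alpha)\,w_\alpha\phi$. Apply Lemma \ref{basic} (4).
\end{proof}

By Cramer's rule $Q_\ep D_\ep\in\Der_S$, so the lemma applies to $\bD_{k,\ep}$. This operator is $\R[z]$-linear and lowers degrees by $c(\ep)$.

\begin{lemma}\label{inj}
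For a step $\ep$, the map $\nabla_{D_\ep}$ is injective on the $W$-invariant rational derivations on $V$. Hence $\bD_{k,\ep}$ is injective on $\sC_k^W$.
\end{lemma}

\begin{proof}
As $D_\ep$ has negative degree, it has a simple pole along $\alpha=0$ for some root $\alpha$. Its tangential components are $s_\alpha$-invariant, so the pole occurs in $D_\ep(\alpha)$. Let $\theta\ne0$ be invariant. Then $\theta(\alpha)\ne0$, because $W\alpha$ spans $V^*$. Its order $r$ along $\alpha=0$ is odd, hence nonzero. So $D_\ep(\theta(\alpha))$ has order exactly $r-2$ and is not zero. For the second assertion, divide an element of the kernel by the largest possible power of $z$ and put $z=0$.
\end{proof}

\begin{lemma}\label{adj}
Let $\ep$ be a step. Suppose that $\eta\in\sC_{-k}^W$ and $\zeta\in\sC_{k+\ep}^W$ are homogeneous of degrees $1-c(k)$ and $1+c(k+\ep)$. Then, for $u,v\in V$,
\[
I(\nabla_u\nabla_{D_\ep}\bar\eta,\nabla_v\bar\zeta)=-I(\nabla_u\bar\eta,\nabla_v\nabla_{D_\ep}\bar\zeta).
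\]
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_\ell$ be basic invariants of the Weyl group $W_\ep$ of $\Phi_\ep$. Put $\delta_i=\partial/\partial F_i$ and $f_{ij}=I(\nabla_{\delta_i}\bar\eta,\nabla_{\delta_j}\bar\zeta)$.

Fix a root $\alpha$. Along $\alpha=0$, the derivation $\delta_i$ lowers orders by at most $1+\ep(\alpha)$. By Lemma \ref{basic} (3), the orders of $\bar\eta(\alpha)$ and $\bar\zeta(\alpha)$ add up to at least $2+2\ep(\alpha)$. So the normal components contribute no pole to $f_{ij}$. The tangential components of $\bar\eta$ and $\bar\zeta$ are regular, and they stay regular after applying $\delta_i$. Indeed, if $\ep(\alpha)=0$ then $\delta_i$ is regular, and if $\ep(\alpha)=1$ the result is $s_\alpha$-invariant with at most a simple pole.

Thus $f_{ij}$ is a $W_\ep$-invariant polynomial of degree $c(\ep)+2-\deg F_i-\deg F_j<c(\ep)$. Therefore $D_\ep f_{ij}=0$. Since $D_\ep$ is a constant combination of the $\delta_i$, it commutes with them. This gives the formula with $\delta_i,\delta_j$ in place of $u,v$. Both sides are bilinear over rational functions, so the lemma follows.
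\end{proof}

The next result is the only freeness theorem that we use. It is due to Terao \cite{T1} for constant $k$ and to Abe, Terao and Wakamiko \cite{ATW} in general; see also \cite[\S3]{AEFY}.

\begin{proposition}\label{known}
For a multiplicity $k\ge0$, the $S$-module $\{\theta\in\Der_S\mid\theta(\alpha)\in\alpha^{2k(\alpha)}S\text{ for all }\alpha\}$ has a basis consisting of homogeneous elements of degree $c(k)$.
\end{proposition}

\begin{lemma}\label{kz}
Let $k$ be any multiplicity, and let $\Theta:\Der\to\Der$ be $\hK$-linear. Suppose that $\Theta\partial_1,\dots,\Theta\partial_\ell$ form a basis for $\sS_k$ of degree $c(k)$, and that $\bar\Theta$ commutes with $W$. Then an element of $\sS_k$ of degree $c(k)$ is determined by its value at $z=0$, and $w\Theta w^{-1}=\Theta R_w$ for every word $w$ in $s_0,\dots,s_\ell$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{basic} (3), as $\sS_k$ vanishes in degree $c(k)-1$. With Lemma \ref{sigma} it gives $\sigma_i(\Theta s_{\alpha_i}v)=\Theta v$ for $v\in V$. Since $(a_i-kz)s_i=a_i\sigma_i-kz$, we get
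\[
s_i(\Theta s_{\alpha_i}v)=\Theta\,\frac{a_iv-kz\,s_{\alpha_i}v}{a_i-kz}=\Theta R_{a_i}v.
\]
Now use $wR_aw^{-1}=R_{wa}$ and induction on the length of the word.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Lemmas \ref{maps} and \ref{inj}, the derivation $\zeta_{-k}$ lies in $\sC_{-k}^W$, has degree $1-c(k)$, and satisfies $\bar\zeta_{-k}\ne0$. A nonzero invariant derivation is not constant. So the $W$-map $v\mapsto\nabla_v\bar\zeta_{-k}$ is nonzero, and hence injective.

Pair the derivations $\nabla_{\partial_i}\bar\zeta_{-k}$ with the basis of Proposition \ref{known}. By Lemma \ref{basic} (3) the entries of the resulting matrix are polynomials of degree zero. This constant matrix is invertible by the injectivity just shown. Hence the derivations $\hn^{-k}_{\partial_i}\zeta_{-k}$ are independent, and by Lemma \ref{basic} (2)
\begin{equation}\label{neg}
\hn^{-k}_{\partial_1}\zeta_{-k},\dots,\hn^{-k}_{\partial_\ell}\zeta_{-k}\ \text{ form a basis for }\sS_{-k}.
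\end{equation}
Their dual basis is $\hx^{(2k)}_1,\dots,\hx^{(2k)}_\ell$, which is therefore a basis for $\sS_k$ of degree $c(k)$. Both bases are $W$-equivariant at $z=0$, so Lemma \ref{kz} applies to both. This proves (4) and the first half of (2).

Next put
\[
\theta_j=\frac1{|W|}\sum_{w\in W}w\Bigl(\prod_{\beta\in\Phi^+}\frac{\beta+k(\beta)z}{\beta}\;\Theta_k\xi_j\Bigr).
\]
Lemma \ref{basic} (4) gives $\theta_j\in\sC_k^W$. The derivations $\bar\theta_j=\bar\Theta_k\xi_j$ are independent, and $\sum_j\deg\xi_j=|\Phi^+|$. So the $\theta_j$ form a basis for $\sC_k$ over $\hS$, and hence for $\sC_k^W$ over $S^W[z]$. Their degrees are $c(k)+\deg\xi_j$. The same holds for each $k_r$. Thus the injective map $\bD_{k_r,\ep_r}$ sends each graded piece of $\sC_{k_r}^W$ into a space of the same finite dimension. This proves (1).

Lemma \ref{adj}, applied to $\zeta_{-k_{r-1}}$ and $\zeta_{k_r}$ for $r=1,\dots,n$, gives
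\[
I(\nabla_u\bar\zeta_{-k},\nabla_v\bar\zeta_k)=(-1)^nI(\nabla_uE,\nabla_vE)=(-1)^nI(u,v).
\]
By Lemmas \ref{maps} and \ref{basic} (1), $I(\hn^{-k}_u\zeta_{-k},\hn^k_v\zeta_k)$ is a polynomial of degree zero. So it also equals $(-1)^nI(u,v)$. This is the first formula of (3).

Finally, $\Delta^k_{\alpha_0}\zeta_k$ and $(-1)^n\Theta_k\alpha_0^\vee$ are elements of $\sS_k$ of degree $c(k)$ which agree at $z=0$. They are therefore equal. Applying $w_\alpha$ and using (4), we obtain
\[
\Delta^k_\alpha\zeta_k=(-1)^n\Theta_kR_{w_\alpha}\alpha^\vee\qquad(\alpha\in\Phi_L).
\]
Multiplying by $\nu\xi_j(\alpha)m^{k,0}_\alpha$ and summing gives the second formula of (3). By Lemma \ref{maps} it follows that $\hx_j^{(2k+1)}\in\sC_k^W$. These derivations have the same degrees and the same values at $z=0$ as the $\theta_j$, so they form a basis. \hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{shift}.}
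For $k<0$ define $\Theta_k$ by $\Theta_kv=\hn^k_v\zeta_k$. By \eqref{neg} and Lemma \ref{kz}, we then have
\begin{equation}\label{lattice}
w\sS_k=\Theta_kR_w(\hS\otimes V)\qquad(k\in\Z,\ w\in\widehat W),
\end{equation}
and $\Theta_k$ has degree $kh$.

We choose $w_\pm\in\widehat W$ and functions $n_\pm:\Phi^+\to\Z$, independent of $k$, such that
\[
n_-\le p,q\le n_+,\qquad w_\pm\sS_k=\sD(n_\pm-k,n_\pm+k).
\]
For (1), take a sufficiently dominant $\lambda$ in the coroot lattice, and put $w_\pm=\tau_{\mp\lambda}$ and $n_\pm(\alpha)=\pm\alpha(\lambda)$; see \eqref{transl}. For (2), take $w_+=1$ and $n_+=0$, and let $w_-$ be the longest element of $W$, with $n_-=-1$. Define polynomials
\[
f_-=\prod_{\alpha\in\Phi^+}[\alpha]_{n_--k,\,p-k},\qquad f_+=\prod_{\alpha\in\Phi^+}[\alpha]_{q+k,\,n_++k}.
\]
The identities
\begin{align*}
[\alpha]_{n_--k,\,p-k}\,[\alpha]_{p-k,\,q+k}&=[\alpha]_{n_--k,\,n_-+k}\,[\alpha]_{n_-+k,\,q+k},\\
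[\alpha]_{q+k,\,n_++k}\,[\alpha]_{p-k,\,q+k}&=[\alpha]_{n_+-k,\,n_++k}\,[\alpha]_{p-k,\,n_+-k}
\end{align*}
show that $M_k\subset f_\pm^{-1}w_\pm\sS_k$. They also show that equality holds at every prime of height one, except possibly at the $H_{\alpha,j}$ with
\begin{align*}
j&\in(n_--k,\,p-k]\cup(n_-+k,\,q+k]&&\text{for the sign }-,\\
j&\in(p-k,\,n_+-k]\cup(q+k,\,n_++k]&&\text{for the sign }+.
\end{align*}
Suppose that $2|k|\ge n_+-n_-$ on $\Phi^+$. Then these two sets are disjoint, so $M_k$ is the intersection of the two modules. By \eqref{lattice},
\begin{equation}\label{cap}
M_k(kh)\cong f_-^{-1}R_{w_-}(\hS\otimes V)\ \cap\ f_+^{-1}R_{w_+}(\hS\otimes V).
\end{equation}

In case (2) this holds for all $k\ne0$, and $f_\pm$ and $R_{w_\pm}$ involve $k$ and $z$ only through the product $kz$. This proves (2).

In case (1), $f_\pm^{-1}R_{w_\pm}$ is the value at $t=k$ of a fixed matrix of rational functions of $X_1,\dots,X_\ell,z,t$. Its denominators are products of forms $\alpha+(j\pm t)z$, and no specialization of $t$ makes them zero. Give $t$ degree zero and clear denominators. We obtain a map $G:F'\to F''$ of finitely generated graded free $\hS[t]$-modules such that the right side of \eqref{cap} is isomorphic to $\ker(G|_{t=k})$.

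Let $F_\bullet$ be a minimal graded free resolution of $\ker G$ over $\hS\otimes\R(t)$. After inverting a nonzero polynomial $b(t)$, the complex
\[
F_\bullet\to F'\to F''\to{\rm coker}\,G\to0
\]
is defined and exact over $\hS[t,1/b]$. By generic freeness we may also assume that ${\rm coker}\,G$ is flat over $\R[t,1/b]$. Then the complex stays exact at $t=k$ whenever $b(k)\ne0$. The entries of the differentials of $F_\bullet$ have positive degree, so $F_\bullet$ also stays minimal. This proves the first assertion of (1).

For the second assertion take $p=-1$ and $q=m$. Then $T_j=M_j$ and $T_j^*=M_{-j-m-1}$. \hfill$\square$

\bigskip
From now on $\Phi$, $m$, $k$ and $d$ are as in Theorem \ref{typeA}. Thus $h=\ell+1$, and $\Phi^+=\{x_i-x_j\mid i<j\}$ with $x_1+\dots+x_h=0$. Let $N_m$ be the $S$-module generated by the partial derivatives of $\bar\zeta_k=\nabla_D^{-k}E$ of order at most $m$.

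\begin{lemma}\label{Nm}
The module $N_m$ is generated by the derivatives of order exactly $m$. The terms of its minimal free resolution are $S(-d-i)^{\beta_i}$.
\end{lemma}

\begin{proof}
Put $y_s=t-x_s$ and $g=y_1\cdots y_h$, where now $\deg t=1$. Then $S[t]=\R[y_1,\dots,y_h]$. Let
\[
\cI_m=g^k\,(y_1^{-1},\dots,y_h^{-1})^m,
\]
a fractional ideal of $S[t]$ generated in degree $e=kh-m$. It is spanned over $\R$ by the Laurent monomials $y^a$ such that
\begin{equation}\label{val}
\sum_{s\in J}a_s\ge k|J|-m\quad\text{for all nonempty }J\subset\{1,\dots,h\}.
\end{equation}

{\it Step 1: the resolution of $\cI_m$.}
The algebra $\R[y,Y]/(y_sY_s-y_1Y_1\mid 2\le s\le h)$ is spanned by the monomials $(y_1Y_1)^cy^aY^b$ with $a_sb_s=0$ for all $s$. These have distinct images under $Y_s\mapsto u/y_s$. So the algebra is isomorphic to $\bigoplus_{m\ge0}g^{-k}\cI_mu^m$. It has dimension $h+1$, so its $\ell$ relations form a regular sequence. Their Koszul complex gives a linear resolution of each $\cI_m$ over $S[t]$. It also shows that the Hilbert series of $\cI_m(e)$, in the variable $Z$, is the coefficient of $u^m$ in
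\begin{equation}\label{hilb}
(1-Zu)^\ell(1-Z)^{-h}(1-u)^{-h}.
\end{equation}

This resolution is free over $S$ as well. At $x=0$ its differentials are $t$ times constant matrices. The constant matrices form a resolution of a one-dimensional space, because $\cI_m$ is free of rank one near $y=(1,\dots,1)$. Hence $\Tor^S_i(\cI_m,\R)$ is concentrated in degree $e+i$ for $i\ge1$. Moreover, in each degree $j>e$, putting $x=0$ identifies $\Tor^S_0(\cI_m,\R)_j$ with $\R t^j$.

{\it Step 2: a period map.}
For $f\in\cI_m$ define a derivation $\Pi(f)$ by
\[
\Pi(f)(x_i-x_j)=
\begin{cases}
\int_{x_j}^{x_i}f\,dt&\text{if }k\ge m,\\
\Res_{t=x_i}f\,dt-\Res_{t=x_j}f\,dt&\text{if }k<0.
\end{cases}
\]
The map $\Pi$ is $S$-linear and raises degrees by one. Put $\cI'=\cI_{m-1}$ if $k\ge m$. If $k<0$, put $\cI'=(\cI_{m-1}/S)\oplus S\log g$, with $\deg\log g=0$. We claim that
\begin{equation}\label{exact}
0\longrightarrow\cI'\stackrel{\partial_t}{\longrightarrow}\cI_m\stackrel{\Pi}{\longrightarrow}\Pi(\cI_m)\longrightarrow0
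\end{equation}
is exact. It is a complex and $\partial_t$ is injective; for $k\ge m$ this is because $\cI_{m-1}\subset gS[t]$.

Let $\Pi(f)=0$. If $k\ge m$, then $f=\partial_tF$ with $F\in gS[t]$. If $k<0$, the residues of $f$ are equal, and they lie in $S$ because their sum does. After subtracting an $S$-multiple of $\partial_t\log g$ we may assume that they vanish. Then $f$ has a rational primitive $F$, which we choose without constant term at $t=\infty$. Its expansion there has coefficients in $S$, so $F$ is a Laurent polynomial in $y$.

Fix $J$, and let $F_0$ be the part of $F$ of lowest degree $r$ in the variables $y_s$ $(s\in J)$. If $\sum_{s\in J}\partial F_0/\partial y_s\ne0$, then \eqref{val} for $f$ gives $r\ge k|J|-m+1$. Otherwise $F_0$ is invariant under simultaneous translation of these variables, so it has no zero or pole along $y_s=0$ for $s\in J$. This is impossible if $k\ge m$, and it gives $r\ge0\ge k|J|-m+1$ if $k<0$. Hence $F\in\cI_{m-1}$, which proves the claim.

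{\it Step 3: the resolution of $\Pi(\cI_m)$.}
By Step 1, $\cI'$ has the same Hilbert series and the same groups $\Tor^S_i(-,\R)$ as $\cI_{m-1}$; for $k<0$ the class of $\log g$ takes the place of $t^0$. The map induced by $\partial_t$ on $\Tor_0$ sends $t^j$ to $jt^{j-1}$ and $\log g$ to $ht^{-1}$. So it is bijective onto each degree greater than $e$. The long exact sequence of \eqref{exact} now shows that $\Tor_i^S(\Pi(\cI_m),\R)$ vanishes in degrees greater than $e+1+i=d+i$. As $\Pi(\cI_m)$ vanishes below degree $d$, it has a linear resolution.

By \eqref{hilb} and \eqref{exact}, the ranks $b_i$ in this resolution satisfy
\[
\sum_ib_i(-Z)^i=\frac1{1-Z}\,[u^m]\Bigl(1+\frac{(1-Z)u}{1-u}\Bigr)^\ell
=\sum_{r\ge1}\binom\ell r\binom{m-1}{r-1}(1-Z)^{r-1}.
\]
So $b_i=0$ for $i\ge\min(\ell,m)$, and otherwise $b_i=\binom{m-1}{i}\sum_r\binom\ell r\binom{m-1-i}{m-r}=\beta_i$.

{\it Step 4: identification with $N_m$.}
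Rescale $D$ so that $Dg=1$, with $t$ held constant. For the integrals we have $\Pi(1)=E$, and for the residues $\Pi(g^{-1})=-D=-\nabla_DE$. Also $\nabla_D\Pi(g^j)=j\,\Pi(g^{j-1})$, for $j\ge1$ in the first case and $j\le-1$ in the second. By Lemma \ref{inj}, $\Pi(g^k)$ is a nonzero multiple of $\bar\zeta_k$. (For $k>0$ this is the integral formula used in \cite{SY}.)

On $\cI_{m-1}$ the map $\Pi$ commutes with differentiation along $V$, and $\Pi\partial_t=0$. In particular $N_m\subset\Pi(\cI_m)$. Conversely, the degree $e$ part of $\cI_m$ is spanned by the derivatives of order $m$ of $g^k$ with respect to $y$, because $k\ge m$ or $k<0$. Each $\partial/\partial y_s$ is a combination of $\partial_t$ and a derivative along $V$. So the degree $d$ part of $\Pi(\cI_m)$ is spanned by the derivatives of order $m$ of $\bar\zeta_k$. By Step 3 this part generates $\Pi(\cI_m)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{typeA}.}
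Put $M=\sD(m-k-1,k)$. By Lemma \ref{basic} (3), $\bar M\cong M/zM$. By \eqref{transl}, the operator $(1-\tau_{-\omega_i})/z$ maps $\sD(p,q)$ into $\sD(p+1,q)$, and it specializes to $\nabla_{\omega_i}$. Since $\zeta_k\in\sD(-k-1,k)$, the derivations \eqref{gens} lie in $M$, and their specializations generate $N_m$. There are $\beta_0$ of them. The graded Betti numbers of $M$ over $\hS$ are those of $M/zM$ over $S$. By Lemma \ref{Nm} it therefore suffices to prove that $\bar M=N_m$.

We use induction on $\ell$. For $\ell=1$ both modules are free on one generator of degree $d$. Let $\ell\ge2$, and let $\fp$ be a prime of $S$ other than ${\mathfrak m}=(X_1,\dots,X_\ell)$. The roots in $\fp$ form components $\Phi_1,\dots,\Phi_r$ of type $A$ and of smaller rank. Let $V_0$ be their common kernel, and let $M(\Phi_a)$ be the analogue of $M$ for $\Phi_a$. Comparing lattices at the primes of height one inside $(\fp,z)$, and then putting $z=0$, we get
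\begin{equation}\label{local}
\bar M_\fp=(S_\fp\otimes V_0)\oplus\bigoplus_{a=1}^rS_\fp\,\overline{M(\Phi_a)}.
\end{equation}
For $m=1$ the equality $\bar M=N_1$ holds in every rank, by Theorem \ref{main} and \eqref{neg}. So $(N_1)_\fp$ contains $V_0$ and each $N_1(\Phi_a)$. Differentiating $m-1$ times, we see that $(N_m)_\fp$ contains $V_0$ and each $N_m(\Phi_a)$. By induction and \eqref{local}, $(N_m)_\fp=\bar M_\fp$.

Thus $\bar M/N_m$ has finite length. Since $\bar M$ is torsion-free, this quotient embeds in the local cohomology module $H^1_{\mathfrak m}(N_m)$. The latter vanishes in degrees at least $d$, because $N_m$ has regularity $d$. It remains to show that $M$ has no nonzero element of degree less than $d$.

\smallskip
{\it The case $k\ge m$.}
Put $z=1$, and consider the points $x\in V$ at which all roots are integers and
\[
x_i-x_{i+1}\le k\quad(1\le i\le\ell),\qquad x_h-x_1\le k-m.
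\]
In the coordinates $r_i=k-(x_i-x_{i+1})$ these are the points of $\Z_{\ge0}^\ell$ with $\sum_ir_i\le d-1$. A polynomial of degree less than $d$ which vanishes on them is zero. So it is enough to show that every $\theta\in M$ vanishes at each such $x$.

Join $i<j$ by an edge if $m-k\le x_i-x_j\le k$. For each edge, $\theta(x_i-x_j)$ vanishes at $x$. We must show that the graph is connected. Call a step $i\to j$ of the cycle $1\to2\to\dots\to h\to1$ descending if $x_i\ge x_j$. Such a step is an edge. Moreover, any other vertex $s$ with $x_j\le x_s\le x_i$ is adjacent to $i$ or to $j$. Indeed, if $j=i+1$, then $s$ is adjacent to $i$ when $s>j$, and to $j$ when $s<i$. For the step $h\to1$ it is adjacent to both.

The intervals $[x_j,x_i]$ of the descending steps cover $[\min_s x_s,\max_s x_s]$. Two of them which meet have some value $x_s$ in common. Hence the graph is connected. This proves the theorem in rank $\ell$ for $k\ge m$.

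\smallskip
{\it The case $k<0$.}
By the previous case and Theorem \ref{shift} (1), the required vanishing holds for all $k\ll0$. So it suffices to show that a failure at $k<0$ produces a failure at $k-1$. Let $\theta\in M$ be nonzero of degree less than $d$. We may assume that $\bar\theta\ne0$. Define $e_s\in V$ by $(x_i-x_j)(e_s)=\delta_{is}-\delta_{js}$, and put
\[
\theta'=\prod_{s=1}^h\frac{\tau_{e_s}-1}{z}\;\theta .
\]
Every root takes a value in $\{0,\pm1\}$ on a sum of distinct $e_s$. By \eqref{transl} and Lemma \ref{basic} (3), $\theta'$ lies in $\sD(m-k,k-1)$. Its degree is less than $d-h$. We claim that $\overline{\theta'}=\nabla_{e_h}\cdots\nabla_{e_1}\bar\theta$ is nonzero.

Otherwise there is an $s$ such that $\phi=\nabla_{e_{s-1}}\cdots\nabla_{e_1}\bar\theta$ is nonzero and $\nabla_{e_s}\phi=0$. The coefficients of $\phi$ are then homogeneous functions on $V/\R e_s$. So their order along the line $\R e_s$ equals $\deg\phi$, which is less than $d-(s-1)$.

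On the other hand, apply \eqref{local} to the ideal of this line. There is one component, of type $A_{\ell-1}$, and by induction its module is generated in degree $d-k>d$. As also $0>d$, the coefficients of $\bar\theta$ have order greater than $d$ along the line. Each differentiation lowers the order by at most one. So the coefficients of $\phi$ have order greater than $d-(s-1)$, a contradiction.

\smallskip
This proves that $\bar M=N_m$. Finally, $T_j$ and $T_j^*$ are the cases $k=j+m$ and $k=-j-1$, and statements (i)--(iv) can be read off from the resolution. \hfill$\square$

\end{document}
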